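\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\def\cO{{\cal O}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\fu{{\mathfrak u}}
\def\so{{\mathfrak{so}}}
\def\ot{\otimes}
\def\lra{\longrightarrow}
\def\proof{\noindent{\em Proof.}\enspace}
\def\qed{\nobreak\quad\nobreak$\Box$\medbreak}
\def\mg{\medskip\noindent}
\def\bg{\bigskip\noindent}

\begin{document}

\title{Rigid curves with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A guiding idea in the theory of ample vector bundles, going back to
R.~Hartshorne \cite{ha1}, is that a positively embedded subvariety should
resemble an ample divisor. As far as cohomology is concerned, this has been
confirmed for zero loci by A.~Sommese \cite{so}, and for degeneracy loci by
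W.~Fulton and R.~Lazarsfeld \cite{fl1}, then by L.~Manivel \cite{ma} as an
application of his vanishing theorem.

The geometric side is much less understood. A smooth divisor with ample normal
bundle, in any compact complex manifold, has a multiple that moves freely.
Hartshorne asked whether, in any codimension, a smooth subvariety with ample
normal bundle has a multiple that moves in a large family of cycles. Fulton and
Lazarsfeld \cite{fl2} found a surface for which this fails, the obstruction
being already present in the total space of the normal bundle. For curves there
is no obstruction of that kind, by a theorem of F.~Campana and H.~Flenner
\cite{cf}, and the question has remained open. We refer to \cite{pe,ot,wu} for
its numerical aspects.

We show here that in compact complex manifolds the answer for curves is
negative.

\bg {\bf Theorem A.} {\em There exist a simply connected compact complex
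threefold $X'$ and a smooth curve $C'\subset X'$ of genus three, whose normal
bundle is stable and ample, such that for every $m\geq 1$ the cycle $mC'$ is an
isolated point of the cycle space of $X'$.}

\bigskip The threefold $X'$ has algebraic dimension two and is not K\"ahler.
Theorem A therefore falls short of answering Hartshorne's question for curves
in projective manifolds. It does show that a positive answer would have to use
algebraicity, whereas compactness suffices for divisors.

\smallskip The difficulty is to treat all the multiples at once, since nothing
bounds the degree, the genus or the singularities of the curves close to $C'$.
We do this by proving a rigidity theorem for all the curves of certain elliptic
bundles, which we now describe.

Let $S\subset\PP^3$ be a very general quartic surface, $\omega$ a non-zero
holomorphic two-form on $S$, and $T\subset H^2(S,\QQ)$ the primitive
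cohomology. Then ${\rm Pic}\,S$ is generated by $\cO_S(1)$, and the Hodge group
of $T$ is $SO(T)$ \cite{de2}. Choose integral classes $a,b\in T$ such that
\begin{itemize}
\item they form a basis of a primitive sublattice of signature $(1,1)$,
\item the periods $\omega\cdot a$ and $\omega\cdot b$ are linearly independent
over $\RR$.
\end{itemize}
This is possible, because the planes of signature $(1,1)$ on which $\omega$ is
injective form a non-empty open subset of the real grassmannian. Put
$$\tau=-\frac{\omega\cdot a}{\omega\cdot b},\qquad \Lambda=\ZZ+\tau\ZZ,\qquad
E=\CC/\Lambda,\qquad c=a+\tau b\in H^2(S,\Lambda).$$
Seen as a complex class, $c$ satisfies $c\cdot\omega=0$. Moreover $c^2\neq 0$,
since the isotropic lines of our plane are real and $\tau$ is not.

Let $\cE$ be the sheaf of holomorphic maps to $E$. The exact sequence
$$0\lra\Lambda\lra\cO\lra\cE\lra 0 \eqno (1)$$
identifies $H^1(S,\cE)$ with the kernel of $H^2(S,\Lambda)\to H^2(S,\cO_S)$.
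Thus $c$ is the class of a principal $E$-bundle
$$\pi : X\lra S.$$
The compact threefold $X$ has trivial canonical bundle. It is simply connected,
because $c$ maps $\pi_2(S)$ onto $\pi_1(E)$. It is not K\"ahler, because
$\pi^*a=0$. Threefolds of this type were studied by E.~Goldstein and
S.~Prokushkin \cite{gp}.

\bg {\bf Theorem B.} {\em Only countably many curves of $S$ are images of
compact curves of $X$. In particular, the only irreducible compact curve
through a very general point of $X$ is a fiber of $\pi$.}

\bigskip Hence $X$ is not Moishezon, and its algebraic dimension is two.
Nevertheless, it contains many positive curves.

\bg {\bf Theorem C.} {\em For a dense set of smooth plane sections
$\bar C\subset S$, there is a curve $C\subset X$ mapping isomorphically onto
$\bar C$, whose normal bundle is stable of degree four, hence ample.}

\bigskip Theorem A is obtained by blowing up a point of such a curve.

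\smallskip Theorem B rests on functional transcendence. Along a family of
curves of $S$, liftability to $X$ is a system of equations between relative
periods. We show that there are always at least as many independent equations
as parameters, whatever the family. The Ax--Schanuel theorem then forbids
solutions of positive dimension. This way of using Ax--Schanuel follows the
work of Y.~Andr\'e, P.~Corvaja and U.~Zannier \cite{acz} and of Z.~Gao
\cite{gao} on the Betti map; see also C.~Voisin \cite{vo2} for Lagrangian
fibrations. Theorem C is proved in the last section by M.~Green's density
argument \cite{chm}.

\section{Proof of Theorem B}

\subsection{Liftings and relative cohomology}

Let $f:\Gamma\to S$ be the normalization of an integral curve of $S$. We write
$H^i(f,-)$ for the relative cohomology of $f$. As $H^1(S,\QQ)=0$ and the class
of $f(\Gamma)$ is a multiple of the hyperplane class, we have an exact sequence
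of mixed Hodge structures \cite{de1}
$$0\lra H^1(\Gamma,\QQ)\lra H^2(f,\QQ)\lra T\lra 0. \eqno (2)$$
The step $F^1$ of the Hodge filtration is the kernel of
$H^2(f,\CC)\to H^2(f,\cO)$. The step $F^2$ is the line spanned by the lift
$\tilde\omega$ of $\omega$ given by integration over relative two-cycles.

\mg {\bf Lemma D.} {\em If $f(\Gamma)$ is the image of a compact curve of $X$,
then $c$ has a lift $\gamma\in H^2(f,\QQ+\tau\QQ)$ which belongs to
$F^1H^2(f,\CC)$.}

\mg\proof The bundle $f^*X$ acquires a section on a finite cover of $\Gamma$,
of degree $k$ say. Adding the $k$ values of this section, we see that
$kf^*[X]=0$ in $H^1(\Gamma,\cE)$. So $k[X]$ comes from a class in $H^1(f,\cE)$.
Its coboundary for (1) is a class in $H^2(f,\Lambda)$ which lifts $kc$ and maps
to zero in $H^2(f,\cO)$. Divide it by $k$. \qed

By a {\em family of curves} on $S$ we shall mean the following data: a smooth
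connected algebraic variety $V$, an unramified morphism from $V$ to a linear
system $|\cO_S(k)|$, a smooth projective family of connected curves
$(\Gamma_v)_{v\in V}$, and a morphism $f$ from its total space to $S$, such
that $f_v:\Gamma_v\to S$ is the normalization of the integral curve
corresponding to $v$.

For such a family, the groups $H_v=H^2(f_v,\QQ)$ form a graded-polarizable
variation of mixed Hodge structure with an integral lattice. Being of geometric
origin, it is admissible \cite{sz,sa}. The associated flat bundle $\cH$ is
algebraic with regular singularities, and its Hodge filtration is algebraic. We
will prove the following statement, in which $X$ no longer appears.

\bg {\bf Theorem B'.} {\em Consider a family of curves on $S$, and a class
$c\in T_{\CC}$ with $c^2\neq 0$. Let $\gamma$ be a flat section of $\cH$
lifting $c$, over an open subset of $V$ for the classical topology. Then the
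set of points $v$ such that $\gamma(v)\in F^1\cH_v$ is discrete.}

\bigskip This implies Theorem B. Indeed, by generic smoothness and noetherian
induction, countably many families account for all the integral curves of $S$.
Each base is a countable union of balls. Over each ball there are countably
many flat sections with coefficients in $\QQ+\tau\QQ$. It remains to apply
Lemma D.

\subsection{A lemma on Hodge structures}

The Hodge group of $T$ and the condition $c^2\neq 0$ are used only through the
next lemma.

\mg {\bf Lemma E.} {\em Let $M$ be a polarizable rational Hodge structure of
type $\{(1,0),(0,1)\}$, and $\fu\subset{\rm Hom}(T,M)$ a Hodge substructure.
Let $M'\subset M$ be the sum of the images of the elements of $\fu$. If
$c\in T_{\CC}$ and $c^2\neq 0$, the evaluation map}
$$\fu_{\CC}\lra M'_{\CC},\qquad u\mapsto u(c),$$
{\em is surjective.}

\mg\proof The Hodge group of $T\oplus M$ is reductive and maps onto $SO(T)$.
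Its complex Lie algebra is therefore a product
$\so(T_{\CC})\times{\mathfrak k}$, where ${\mathfrak k}$ kills $T_{\CC}$. In
this way $\so(T_{\CC})$ acts on $M_{\CC}$, and it preserves $\fu_{\CC}$.

A non-degenerate three-dimensional subspace $P\subset T_{\CC}$ defines a
subalgebra $\so(P)\simeq{\mathfrak{sl}}_2$ of $\so(T_{\CC})$. We claim that the
irreducible $\so(P)$-submodules of $M_{\CC}$ have dimension at most two.

These subspaces are all conjugate under the spin group, so we may suppose that
$P$ contains $\omega$ and $\bar\omega$. Let $y$ be the element of the Lie
algebra which acts by $p-q$ in bidegree $(p,q)$, and write $y=y_1+y_2$ with
$y_1\in\so(T_{\CC})$ and $y_2\in{\mathfrak k}$. Then $y_1$ is the standard
semisimple element of $\so(P)$, with eigenvalues $2,0,-2$ on $P$. The operators
$y_1$ and $y_2$ on $M_{\CC}$ commute and are semisimple. Each eigenspace of
$y_2$ is an $\so(P)$-module, and $y_1$ has at most two eigenvalues on it, since
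those of $y$ are $\pm 1$. This proves the claim.

\smallskip Let $K\subset T_{\CC}\ot M_{\CC}^*$ be the annihilator of
$\fu_{\CC}$. It is an $\so(T_{\CC})$-submodule. We must show that
$c\ot\lambda\in K$ implies $T_{\CC}\ot\lambda\subset K$. Since $c^2\neq 0$, the
subspaces $P$ which contain $c$ span $T_{\CC}$. So it is enough to show that
$P\ot\lambda\subset K$ for such a $P$.

The stabilizer of $c$ in $\so(P)$ is a Cartan subalgebra. Decomposing $\lambda$
with respect to it, we may suppose that $\lambda$ is a weight vector, of weight
$0$ or $\pm 1$.

If the weight is zero, $\lambda$ is invariant by the claim, and $c\ot\lambda$
generates $P\ot\lambda$.

If the weight is one, $\lambda$ generates a two-dimensional module $U$, with a
weight basis $e_+=\lambda$, $e_-$. Identify $P$ with $S^2U$ so that $c=e_+e_-$.
Applying to $c\ot e_+$ the raising operator and then the lowering operator, we
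get $2c\ot e_++e_+^2\ot e_-$. Hence $K$ contains the whole weight one subspace
of $P\ot U$. This subspace generates $P\ot U\simeq S^3U\oplus U$, so
$P\ot\lambda\subset K$. The case of weight $-1$ is symmetric. \qed

\subsection{The dimension count}

We shall need three results on an admissible graded-polarizable integral
variation of mixed Hodge structure $H$, on a smooth connected algebraic variety
$V$. Fix a very general point $o\in V$. Let $G\subset GL(H_o)$ be the Zariski
closure of the monodromy group, and suppose that it is connected.

\begin{itemize}
\item[(a)] {\em The fixed part} \cite{sz}. The monodromy invariants form a
constant subvariation of mixed Hodge structure.
\item[(b)] {\em Normality} \cite{an}. The group $G$ is a normal subgroup of the
Mumford--Tate group of $H_o$. In particular, its Lie algebra is a mixed Hodge
substructure of ${\rm End}\,H_o$.
\end{itemize}

The parallel transports $H_{o,\CC}\to\cH_v$ along all paths form a leaf
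$\Sigma$ in the algebraic bundle of isomorphisms from $H_{o,\CC}$ to the fibers
of $\cH$. Its Zariski closure $\Pi$ is a principal $G_{\CC}$-bundle over $V$,
the {\em period torsor}.

\begin{itemize}
\item[(c)] {\em Ax--Schanuel} \cite{bt,bcfn}. Let $Y\subset\Pi$ be an
irreducible algebraic subvariety, and $U$ an irreducible analytic component of
$Y\cap\Sigma$. If the projection of $U$ is Zariski dense in $V$, then
$\dim Y\geq\dim U+\dim G$.
\end{itemize}

Suppose now that Theorem B' fails. Then $\gamma$ belongs to $F^1$ along an
analytic disc $W\subset V$. We replace $V$ by the smooth locus of the Zariski
closure of $W$, and then by a finite \'etale cover, shrinking and lifting $W$
accordingly. We still have a family of curves, $W$ is Zariski dense in $V$, and
$G$ is connected.

Let $M=H^1(\Gamma_o,\QQ)$. Since $G$ acts trivially on the quotient $T$ in (2),
the kernel of $G\to GL(M)$ has the form $1+\fu$, for a vector subspace
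$\fu\subset{\rm Hom}(T,M)$. This subspace is the part of negative weight in the
Lie algebra of $G$. By (b) it is a Hodge substructure.

The subspace $M'\subset M$ of Lemma E is thus a Hodge substructure, and it is
stable under $G$. It extends to a local system
$M'_v\subset H^1(\Gamma_v,\QQ)$. By the same argument $M'_v$ is a Hodge
substructure for very general $v$, hence by continuity for all $v$. Let $2h$ be
its dimension.

\mg {\bf First step.} We show that $\dim V\leq h$.

The group $1+\fu$ acts trivially on $H_o/M'$. So $G$ acts on this quotient
through its image in $GL(M)$, which is reductive by Deligne's semisimplicity
theorem \cite{de1}. The invariants of $H_o/M'$ therefore map onto $T$. By (a)
and the strictness of the Hodge filtration, $\omega$ lifts to a flat section of
$\cH/M'$ which lies everywhere in $F^2$. As $F^2$ has rank one, this section is
the image of $\tilde\omega$. Hence
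$$\nabla_{\sigma}\tilde\omega\in M'_{v,\CC}\qquad
\mbox{for all }\sigma\in T_vV.$$

Let us compute this derivative. Take a continuous family of relative
two-cycles, that is, of chains $D_v$ in $S$ with
$\partial D_v=f_{v*}\delta_v$, where $\delta_v$ is a one-cycle on $\Gamma_v$.
By Stokes' formula,
$$\partial_{\sigma}\int_{D_v}\omega=\int_{\delta_v}\eta_{\sigma},$$
where $\eta_{\sigma}$ is the holomorphic one-form on $\Gamma_v$ obtained by
contracting $f^*\omega$ with local lifts of $\sigma$. Up to sign,
$\nabla_{\sigma}\tilde\omega$ is the class of $\eta_{\sigma}$.

Since $V\to|\cO_S(k)|$ is unramified, a non-zero $\sigma$ moves the curve
$f_v(\Gamma_v)$ with non-zero normal velocity at its general point. As $\omega$
is non-degenerate, $\eta_{\sigma}\neq 0$. Thus $\sigma\mapsto\eta_{\sigma}$
embeds $T_vV$ in $(M'_v)^{1,0}$, which has dimension $h$.

\mg {\bf Second step.} We show that $\dim V\geq h+1$.

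Choose a path from $o$ to $W$. Parallel transport lifts $W$ to a disc
$\tilde W\subset\Sigma$, and carries $\gamma$ back to a vector
$\gamma_o\in H_{o,\CC}$ lifting $c$. The disc $\tilde W$ lies in the algebraic
set
$$Z=\{p\in\Pi,\; p(\gamma_o)\in F^1\}.$$
For $p\in\Pi$ over $v$, and $u\in\fu_{\CC}$, we have
$$p\circ(1+u)(\gamma_o)=p(\gamma_o)+p(u(c)).$$
By Lemma E, the last term runs over all of $p(M'_{\CC})=M'_{v,\CC}$, whose
image in $\cH_v/F^1$ has dimension $h$. So each orbit of $1+\fu_{\CC}$ in $\Pi$
either misses $Z$ or meets it in codimension $h$. Therefore
$$\dim Z\leq\dim V+\dim G-h.$$
On the other hand, apply (c) to the Zariski closure $Y\subset Z$ of $\tilde W$,
and to a component $U$ of $Y\cap\Sigma$ containing $\tilde W$. Since $W$ is
Zariski dense in $V$, we get $\dim Z\geq 1+\dim G$. Hence $\dim V\geq h+1$.

\smallskip The two steps contradict each other. This proves Theorem B', and
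with it Theorem B.

\section{An application to Hartshorne's question}

We first look for plane sections of $S$ that lift to $X$. They have genus three
and depend on three parameters, so that equations and unknowns are equal in
number. Let $B\subset|\cO_S(1)|$ parametrize the smooth plane sections
$\bar C_v$. By adjunction $N_{\bar C_v/S}=K_{\bar C_v}$, and
$T_vB=H^0(K_{\bar C_v})$.

\mg {\bf Lemma F.} {\em For general $v\in B$, there exists
$\alpha\in H^{1,0}(\bar C_v)$ such that the map
$T_vB\to H^{0,1}(\bar C_v)$, sending a vector to the product of its
Kodaira--Spencer class with $\alpha$, is an isomorphism.}

\mg\proof Choose coordinates so that the plane is $w=0$, and write the equation
of $S$ as $Q_4+wQ_3+w^2(\cdots)$, where $Q_i$ is a form of degree $i$ in
$x,y,z$. Let $R$ be the jacobian ring of $Q_4$. Moving the plane to
$w=\varepsilon\ell$ changes $Q_4$ by $\varepsilon\ell Q_3$ at first order. By
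Griffiths' description of the variation of Hodge structure
\cite[Chapter 6]{vo1}, we have $H^{1,0}\simeq R_1$ and $H^{0,1}\simeq R_5$, and
our map is $\ell\mapsto\ell Q_3\alpha$ up to a non-zero constant.

Bijectivity is a Zariski open condition on $(Q_4,Q_3,\alpha)$. As $S$ is very
general, one example suffices. Take
$$Q_4=x^4+y^4+z^4,\qquad Q_3=xyz,\qquad \alpha=x+y+z.$$
The space $R_6$ is spanned by $x^2y^2z^2$. In the basis $x,y,z$, the form
$(\ell,\ell')\mapsto\ell\ell'Q_3\alpha\in R_6$ has zeroes on the diagonal and
ones elsewhere. Its determinant is two. \qed

\mg {\em Proof of Theorem C.} Take $v_0\in B$ and $\alpha$ as in Lemma F. Let
$\cC\to B_0$ be the family of plane sections over a small ball around $v_0$,
with its map $f:\cC\to S$. We identify all the groups $H^1(\bar C_v,\CC)$ with
$H^1(\cC,\CC)$, and denote by $p_v$ the projection to $H^1(\bar C_v,\cO)$. The
choice of $\alpha$ means that the holomorphic section $v\mapsto p_v(\alpha)$
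has a non-degenerate zero at $v_0$.

Since $a$ and $b$ are orthogonal to the hyperplane class, $f^*c=0$ in
$H^2(\cC,\Lambda)$. By (1), the class of $f^*X$ is the image of some
$\xi_0\in H^1(\cC,\cO)$. It is also the image of $\xi_0+\lambda$, for any
$\lambda\in H^1(\cC,\Lambda)$. This last group is a lattice in the real vector
space $H^1(\cC,\CC)$, so we can choose $\lambda_j$ in it with
$\lambda_j/j\to\alpha$. The sections
$$v\mapsto \frac1j\left(\xi_0|_{\bar C_v}+p_v(\lambda_j)\right)$$
converge uniformly near $v_0$ to $v\mapsto p_v(\alpha)$. For $j$ large, they
have a non-degenerate zero $v_j$, and $v_j$ tends to $v_0$. The curves obtained
in this way are therefore dense in $B$.

Fix such a $j$. Write $v=v_j$, $\bar C=\bar C_v$ and $\xi=\xi_0+\lambda_j$. Let
$A\to\cC$ be the principal $\CC$-bundle of class $\xi$, so that
$f^*X=A/\Lambda$. Since $\xi$ vanishes on $\bar C$, it is represented by a
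cocycle $(\xi_{kl})$ whose restriction to $\bar C$ is zero. The local zero
sections then glue to a section of $A$ over $\bar C$. Let $C$ be its image in
$X$.

The normal bundle of this section in $A$ is an extension of $T_vB\ot\cO_C$ by
$\cO_C$. Differentiating the transition functions, we see that its class sends
$\sigma\in T_vB$ to the class of $(\partial_{\sigma}\xi_{kl})$ in $H^1(\cO_C)$.
This is the derivative of $\xi$ at its zero $v$, so it is an isomorphism. The
map $A\to X$ sends this extension to the normal sequence
$$0\lra\cO_C\lra N_{C/X}\lra K_C\lra 0,$$
by the identity on $\cO_C$ and the evaluation map on $T_vB=H^0(K_C)$. We
conclude that the coboundary $H^0(K_C)\to H^1(\cO_C)$ is injective.

Let now $L\subset N_{C/X}$ be a line subbundle of positive degree. It maps
non-trivially to $K_C$, so that $L=K_C(-D)$ with $D$ effective. Its sections
lie in the kernel of the coboundary. Hence $0=h^0(L)\geq 3-\deg D$, and
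$\deg L\leq 1$. As $N_{C/X}$ has degree four, it is stable. Finally, a stable
bundle of positive degree on a complex curve is ample \cite{ha2}. \qed

The curve $C$ can still be moved by the translations of $E$. One blow-up
suppresses them.

\mg {\em Proof of Theorem A.} Let $C$ be as in Theorem C. Let $X'$ be the
blow-up of $X$ at a point $x\in C$, and $C'$ the strict transform of $C$. Then
$X'$ is simply connected, and $N_{C'/X'}=N_{C/X}(-x)$ is stable of degree two,
hence ample.

Let $\pi':X'\to S$ be the projection. The inverse image of $\bar C$ is the
union of the exceptional plane and of the strict transform $R$ of
$\pi^{-1}(\bar C)\simeq\bar C\times E$. On the smooth projective surface $R$,
the curve $C'$ has self-intersection $-1$.

We choose a neighbourhood $\Omega$ of $C'$ in $X'$ with two properties. First,
its intersection with any fiber of $\pi'$ lies in a coordinate ball, and so
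contains no compact curve. This can be achieved because $\pi'$ is injective on
$C'$. Second, $\Omega\cap R$ lies in a tubular neighbourhood of $C'$ in $R$. An
irreducible compact curve in $\Omega\cap R$ is then homologous in $R$ to a
positive multiple of $C'$. It meets $C'$ negatively, so it is equal to $C'$.

The cycle space of $X'$ is a complex space \cite{ba}. Let ${\cal Z}$ be a
connected neighbourhood of $mC'$ in it, made of cycles supported in $\Omega$.
Direct image by $\pi'$ is a continuous map ${\cal Z}\to|\cO_S(m)|$. By Theorem
B its image is countable, so this map is constant, with value $m\bar C$. No
component of a cycle in ${\cal Z}$ is contracted by $\pi'$. Each component
therefore lies in $\Omega\cap R$, and is equal to $C'$. Thus ${\cal Z}$ is
reduced to the point $mC'$. \qed

\mg {\bf Corollary G.} {\em In every dimension $n\geq 3$, there is a simply
connected compact complex manifold containing a smooth curve with ample normal
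bundle, no multiple of which belongs to an irreducible family of cycles
covering an open subset.}

\mg\proof For $n=3$ this follows from Theorem A. For $n>3$, embed $C'$ in
$X'\times\PP^{n-3}$ as the graph of a non-constant map $\psi$. Its normal
bundle is an extension of $N_{C'/X'}$ by $\psi^*T_{\PP^{n-3}}$, so it is ample.
A cycle close to a multiple of this graph has no component contracted in $X'$.
By Theorem A, it is supported in $C'\times\PP^{n-3}$. This is a closed analytic
condition, so it holds on the whole of any irreducible family through that
multiple. \qed

\mg {\em Remark.} Theorem B does not hold for every non-K\"ahler elliptic
bundle over a projective surface. The Iwasawa manifold is such a bundle over an
abelian surface. It is homogeneous and contains curves other than the fibers,
which therefore move. There $c$ has type $(2,0)$, so that $c^2=0$, and Lemma E
does not apply.

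\medskip The closest algebraic analogue of $X$ is the $\CC^*$-bundle of a
non-trivial line bundle $L$ on a quartic of higher Picard number, with $L$
trivial on a plane section $\bar C$. The class $c_1(L)$ spans a Hodge
substructure by itself, and it can be killed by $\fu$. Our second step then
gives nothing. We do not know whether $L$ must be trivial on the normalizations
of a non-constant family of curves specializing to a multiple of $\bar C$. This
seems a good test case for Hartshorne's question in projective manifolds.

\begin{thebibliography}{99}

\bibitem{an} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the
theorem of the fixed part, Compositio Math. 82 (1992), 1--24.

\bibitem{acz} Y. Andr\'e, P. Corvaja, U. Zannier, The Betti map associated to a
section of an abelian scheme, Invent. Math. 222 (2020), 161--202.

\bibitem{bt} B. Bakker, J. Tsimerman, Functional transcendence of periods and
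the geometric Andr\'e--Grothendieck period conjecture, Forum Math. Sigma 13
(2025).

\bibitem{ba} D. Barlet, Espace analytique r\'eduit des cycles analytiques
complexes compacts d'un espace analytique complexe de dimension finie, Lecture
Notes in Math. 482, Springer (1975), 1--158.

\bibitem{bcfn} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A
differential approach to Ax--Schanuel, I, arXiv:2102.03384.

\bibitem{cf} F. Campana, H. Flenner, A characterization of ample vector bundles
on a curve, Math. Ann. 287 (1990), 571--575.

\bibitem{chm} C. Ciliberto, J. Harris, R. Miranda, General components of the
Noether--Lefschetz locus and their density in the space of all surfaces, Math.
Ann. 282 (1988), 667--680.

\bibitem{de1} P. Deligne, Th\'eorie de Hodge II, III, Publ. Math. IHES 40
(1971), 5--57, and 44 (1974), 5--77.

\bibitem{de2} P. Deligne, La conjecture de Weil pour les surfaces K3, Invent.
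Math. 15 (1972), 206--226.

\bibitem{fl1} W. Fulton, R. Lazarsfeld, On the connectedness of degeneracy loci
and special divisors, Acta Math. 146 (1981), 271--283.

\bibitem{fl2} W. Fulton, R. Lazarsfeld, Positivity and excess intersection, in
{\em Enumerative geometry and classical algebraic geometry}, Progr. Math. 24
(1982), 97--105.

\bibitem{gao} Z. Gao, Generic rank of Betti map and unlikely intersections,
Compositio Math. 156 (2020), 2469--2509.

\bibitem{gp} E. Goldstein, S. Prokushkin, Geometric model for complex
non-K\"ahler manifolds with $SU(3)$ structure, Comm. Math. Phys. 251 (2004),
65--78.

\bibitem{ha1} R. Hartshorne, {\em Ample subvarieties of algebraic varieties},
Lecture Notes in Math. 156, Springer (1970).

\bibitem{ha2} R. Hartshorne, Ample vector bundles on curves, Nagoya Math. J. 43
(1971), 73--89.

\bibitem{ma} L. Manivel, Vanishing theorems for ample vector bundles, Invent.
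Math. 127 (1997), 401--416.

\bibitem{ot} J. C. Ottem, On subvarieties with ample normal bundle, J. Eur.
Math. Soc. 18 (2016), 2459--2468.

\bibitem{pe} T. Peternell, Submanifolds with ample normal bundles and a
conjecture of Hartshorne, arXiv:0804.1023.

\bibitem{sa} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990), 221--333.

\bibitem{so} A. Sommese, Submanifolds of abelian varieties, Math. Ann. 233
(1978), 229--256.

\bibitem{sz} J. Steenbrink, S. Zucker, Variation of mixed Hodge structure I,
Invent. Math. 80 (1985), 489--542.

\bibitem{vo1} C. Voisin, {\em Hodge theory and complex algebraic geometry II},
Cambridge University Press (2003).

\bibitem{vo2} C. Voisin, Torsion points of sections of Lagrangian torus
fibrations and the Chow ring of hyper-K\"ahler manifolds, in {\em Geometry of
moduli}, Abel Symp. 14, Springer (2018).

\bibitem{wu} J. Wu, Movable curves and ample normal bundles, arXiv:2610.33724.

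\end{thebibliography}

\end{document}
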